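\documentstyle[aps,prl,twocolumn]{revtex}
\begin{document}
\title{Efficiency of Zero-Variance Monte Carlo for the Slowest Mode of the
Critical Two-Dimensional Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The most precise estimates of the dynamic exponent $z$ of the
two-dimensional Ising model rest on the zero-variance estimator of
Nightingale and Bl\"ote. We prove that on an $L\times L$ torus, with
long-wavelength polynomial trial states however well optimized, this
estimator needs at least of order $L^{2z+1/4}$ spin updates to reach a given
relative accuracy. We construct an estimator that keeps the zero-variance
property and has no larger systematic error. At projection times of the
order of the correlation time, its variance is smaller by a factor of order
at least $L^{z-7/4}$. The improvement concerns the algorithm only: we obtain
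neither a new value of $z$ nor a new bound on it.
\end{abstract}
\pacs{64.60.Ht, 02.70.Lq, 05.70.Jk}

At a critical point, local dynamics equilibrates a system of linear size $L$
in a time $\tau\sim L^z$. Although the statics of the two-dimensional Ising
model is solved, its exponent $z$ is not known exactly. It has to be
extracted from correlation times, and the divergence under study also makes
these expensive to measure.

Nightingale and Bl\"ote (NB) found $z=2.1665\,(12)$ from the sub-dominant
eigenvalue of the Markov matrix for $L\le15$~\cite{NB96}, and later
$z=2.1667\,(5)$~\cite{NB00}. Conventional simulations up to $L=120$ gave
$z=2.167\,(2)$~\cite{Has}. It has been proved that $\tau$ grows at most
polynomially~\cite{LS}, and that for large odd $L$ on the torus~\cite{MSW}
\begin{equation}
\tau\ge {\rm const}\times (L/\ln L)^2 .
\label{msw}
\end{equation}
This Letter falls short of sharpening any of these results, and it reports
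no simulations. It improves the other contribution of Ref.~\cite{NB96}, the
variance-reducing algorithm. We show that this algorithm loses a power of $L$
in efficiency, and that the loss can be removed without giving up the
zero-variance principle.

Our construction treats the martingale part of the trial function as a
control variate. This is a known device~\cite{HG}, related to the
zero-variance estimators of Ref.~\cite{AC}. The variational time $L^{7/4}$ of
the magnetization is classical~\cite{Halperin}, and we borrow the cluster
decomposition of the magnetization field from Ref.~\cite{CN}. The main new
ingredient is a lower bound on the variance of the NB estimator, uniform in
the variational parameters and in the projection time.

We consider spins $s_x=\pm1$ on the $L\times L$ torus at the critical coupling
$K$, where $\sinh 2K=1$. Let $h_x$ be the sum of the four spins next to $x$,
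and let $s^x$ be $s$ with $s_x$ reversed. Heat-bath updates at unit rate per
site have the generator
\begin{equation}
{\cal L}g(s)=\sum_x c_x(s)\,[g(s^x)-g(s)],
\end{equation}
with $c_x=\frac12(1-s_x\tanh Kh_x)$. This is the chain of Ref.~\cite{NB96}
driven by a Poisson clock, with time measured in sweeps. Its spectral gap is
$\gamma=1/\tau=L^2(1-\lambda_L)$, where $\lambda_L$ is the sub-dominant
eigenvalue of the Markov matrix. All runs below are stationary.

A trial function $g$ is the NB trial state divided by the square root of the
Boltzmann weight. We take $\langle g\rangle=0$ and $\langle g^2\rangle=1$, and
define
\begin{equation}
C(t)=\langle g\,e^{t{\cal L}}g\rangle,\qquad \gamma_t=-C'(t)/C(t).
\end{equation}
By the spectral theorem, $\gamma_t$ is non-increasing and
$\gamma_t\ge\gamma$. Put $\ell={\cal L}g$, so that the configurational
eigenvalue of NB is $1+\ell/(L^2g)$. Their method records the values
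$g_j,\ell_j$ at the times $u_j=j\Delta$, with $\Delta\ge1$. For a projection
time $t=m\Delta$, $m\ge1$, it estimates $\gamma_t$ by
\begin{equation}
\hat\gamma=-\frac{\sum_{j=1}^n(g_j\ell_{j+m}+\ell_jg_{j+m})}
{2\sum_{j=1}^n g_jg_{j+m}} .
\label{nb}
\end{equation}
As the run length $T=n\Delta$ grows, $\hat\gamma$ is asymptotically normal.
We write its variance as $V_{\rm NB}/T$.

The alternative uses a window of lags of width $\theta=1/\gamma_t$. Any width
within a constant factor of this would do. Writing $g(u)$ and $\ell(u)$ for
the values at time $u$, we set
\begin{eqnarray}
J(u)&=&\int_t^{t+\theta} g(u+v)\,dv,\nonumber\\
Z_b(u)&=&(1-b)\,[g(u+t)-g(u+t+\theta)]\nonumber\\
&&{}-b\int_t^{t+\theta}\ell(u+v)\,dv,\nonumber\\
\tilde\gamma_b&=&\frac{\int_0^T g(u)Z_b(u)\,du}{\int_0^T g(u)J(u)\,du}.
\label{new}
\end{eqnarray}
Since $\langle g(0)\ell(v)\rangle=C'(v)$, the limit of $\tilde\gamma_b$ for
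$T\to\infty$ does not depend on $b$. It equals
\begin{equation}
\bar\gamma=\frac{C(t)-C(t+\theta)}{\int_t^{t+\theta}C(v)\,dv}.
\label{bar}
\end{equation}
For $b=0$ we have a conventional autocorrelation estimator, and for $b=1$ a
zero-variance estimator summed over lags. The asymptotic variance $V(b)/T$ is
quadratic in $b$. Our estimator uses the minimizing $b$, which can be fitted
on a vanishing fraction of the run, and we write $V_*=\min_bV(b)$.

The trial functions are specified as follows. Fix an integer $D$ and linearly
independent real trigonometric polynomials $\phi=(\phi_1,\dots,\phi_d)$ on the
unit torus, and let
\begin{equation}
g=F(X),\qquad X=L^{-15/8}\sum_x\phi(x/L)\,s_x .
\label{trial}
\end{equation}
Here $F$ is any odd polynomial of degree at most $D$, and its coefficients may
depend on $L$. This class contains the trial states of Ref.~\cite{NB96} when
their variational temperature equals the true one, as NB found it nearly to
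do. Both $g$ and $\ell$ are polynomials in a bounded number of sums of local
terms, so they can be updated at bounded cost per flip. Below, $a\preceq a'$
means $a\le{\rm const}\times a'$, and $\asymp$ means that this holds in both
directions. The constants depend only on $\phi$, $D$, and the order of any
moment involved.

{\it Theorem.} For all sufficiently large $L$, every trial function
(\ref{trial}), and all $\Delta$ and $t$ as above,
\begin{eqnarray}
\gamma_0&\asymp& L^{-7/4},\label{t1}\\
V_{\rm NB}&\succeq&\Delta\,L^{-7/4}/C(t)^2,\label{t2}\\
V_*&\preceq&(t+\tau)\,\gamma_t^2/C(t)^2.\label{t3}
\end{eqnarray}
Moreover $\gamma\le\bar\gamma\le\gamma_t$. If $g$ is replaced by an exact
eigenfunction, then $V_*=0$.

A computation of $\tau$ is useful only if the projection has brought
$\gamma_t$ close to $\gamma$, say $\gamma_t\le2\gamma$. In that case
\begin{equation}
\frac{V_{\rm NB}}{V_*}\succeq\frac{\Delta}{1+t/\tau}\;\frac{\tau}{L^{7/4}} .
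\label{gain}
\end{equation}
By Eq.~(\ref{msw}), the last factor is at least of order $L^{1/4}/\ln^2L$ for
odd $L$. With the measured value of $z$ it is about $L^{0.42}$.

The proof uses three published results. The first concerns the critical
random-cluster representation, in which the clusters carry independent uniform
signs. Uniformly in the boundary conditions, an annulus of fixed aspect ratio
contains an open circuit with probability bounded below, and the same holds
for a dual circuit. A site is connected to distance $r$ with probability
$\asymp r^{-1/8}$, if any free boundary is at least $2r$ away~\cite{DHN}.

The second is Newman's inequality
$\langle M^{2p}\rangle\le(2p-1)!!\,\langle M^2\rangle^p$ for the total
magnetization $M$~\cite{Newman}. The connection bound gives
$\langle s_xs_y\rangle\preceq|x-y|^{-1/4}$. Since all spin correlations are
non-negative, every moment of $X$ is therefore bounded uniformly in $L$.

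The third is the polynomial Littlewood--Offord inequality~\cite{CTV}. Suppose
that a multilinear polynomial of degree $k$ in independent uniform signs has
$N$ monomials of degree $k$, on disjoint sets of variables, with coefficients
of modulus at least $a$. Then the probability that its value lies in a given
interval of length $a$ is at most $\epsilon_k(N)$, where
$\epsilon_k(N)\to0$ as $N\to\infty$.

We first show that optimization cannot make a polynomial in $X$ degenerate.
Let $|Q|$ denote the Euclidean norm of the coefficients of a polynomial $Q$.

{\it Lemma.} For every $\epsilon>0$ there is a $\delta>0$ such that, for all
large $L$ and all $Q\ne0$ of degree at most $D$,
\begin{equation}
{\rm Prob}\,(\,|Q(X)|\le\delta|Q|\,)\le\epsilon .
\label{small}
\end{equation}

To prove this, consider concentric boxes $B_r\subset B_{2r}\subset B_{4r}$, and
condition on all bonds outside $B_{4r}$. Let $N_r$ count the sites of $B_r$
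that are connected to the boundary of $B_{2r}$. The connection bounds give
$\langle N_r\rangle\succeq r^{15/8}$ and $\langle N_r^2\rangle\preceq r^{15/4}$,
so $N_r\succeq r^{15/8}$ with probability bounded below. By the FKG inequality
this remains true if we also require an open circuit in $B_{2r}\setminus B_r$,
which joins these sites into one cluster. Given these events, a dual circuit
in $B_{4r}\setminus B_{2r}$ has probability bounded below. Thus, whatever the
bonds outside, $B_{4r}$ contains an entire cluster of size
$\succeq r^{15/8}$ with probability at least some $p_0>0$.

Now fix $Q$ of degree $k\ge1$, the case $k=0$ being trivial. Let $B$ be the
symmetric $k$-linear form of its leading part. The vectors $\phi(y)$ span
${\bf R}^d$, so $B(\phi(y_1),\dots,\phi(y_k))$ does not vanish identically. It
therefore has a fixed sign, and modulus bounded below, on a product of
disjoint discs $U_1\times\dots\times U_k$. Given the bonds, $Q(X)$ is a
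polynomial in the cluster signs. For distinct clusters
${\cal C}_1,\dots,{\cal C}_k$, the product of their signs has the coefficient
\begin{equation}
k!\,L^{-15k/8}\sum_{x_1\in{\cal C}_1}\cdots\sum_{x_k\in{\cal C}_k}
B(\phi(x_1/L),\dots,\phi(x_k/L)).
\label{coef}
\end{equation}

Choose $N$ so large that $\epsilon_k(N)\le\epsilon/4$. In each disc $LU_i$
place a fixed large number of disjoint boxes with sides proportional to $L$.
With probability at least $1-\epsilon/4$, every disc then has $N$ boxes that
contain a large cluster as above. These clusters supply $N$ disjoint
monomials. Their coefficients (\ref{coef}) exceed in modulus some $a>0$ that
does not depend on $L$. Hence ${\rm Prob}\,(|Q(X)|\le a/2)\le\epsilon/2$ for
large $L$.

Uniformity in $Q$ follows by compactness. If Eq.~(\ref{small}) failed along a
sequence with $L\to\infty$, $\delta\to0$ and $|Q_L|=1$, we could assume that
$Q_L\to Q$. The moment bounds give $Q_L(X)-Q(X)\to0$ in probability, which
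contradicts the estimate for fixed $Q$. This proves the Lemma.

The Lemma and the moment bounds imply $\langle Q(X)^2\rangle\asymp|Q|^2$. In
particular $|F|\asymp1$, and all moments of $g$ are bounded. Define
$A_x=\phi(x/L)\cdot\nabla F(X)$. Since $F$ has no constant term and the
$\phi_i$ are independent, $\int|\phi(y)\cdot\nabla F|^2dy\asymp1$. The
integrand is uniformly Lipschitz in $y$. Hence there is a set $U$ of sites, a
disc of radius $\asymp L$, on which the polynomial $A_x$ has coefficient norm
$\asymp1$. Taylor's formula gives
\begin{equation}
g(s^x)-g(s)=-2L^{-15/8}s_xA_x+L^{-15/4}R_x,
\label{taylor}
\end{equation}
where $R_x$ is a polynomial in $X$ and $s_x$ with bounded coefficients. The
rates $c_x$ are bounded above and below, so
\begin{equation}
\gamma_0=\frac12\sum_x\langle c_x[g(s^x)-g(s)]^2\rangle\asymp L^{2-15/4},
\end{equation}
which is Eq.~(\ref{t1}).

The bound (\ref{t2}) arises from spins that flip just before a measurement and
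flip back just after it. They contribute to the noise in $\ell$ but not to the
relaxation. We begin with the effect of one spin on $\ell$. By
Eq.~(\ref{taylor}),
\begin{eqnarray}
\ell&=&\nabla F(X)\cdot Y+L^{-15/4}\sum_xc_xR_x,\label{ell}\\
Y&=&L^{-15/8}\sum_x\phi(x/L)(\tanh Kh_x-s_x).\nonumber
\end{eqnarray}
Split the torus into three sets, none of which contains two neighbors. Given
the spins outside one set, the terms of $Y$ in that set are independent and
centered. Thus $Y$ and $\ell$ are $O(L^{-7/8})$. Here and below, such
statements about random variables refer to every fixed $L^p$ norm.

Let $\partial_y$ denote half the difference between the values at $s_y=+1$ and
$s_y=-1$. Then $\partial_yg=O(L^{-15/8})$, and
\begin{eqnarray}
\partial_y\ell&=&-L^{-15/8}\,[\kappa_yA_y+O(L^{-7/8})],\label{dell}\\
\kappa_y&=&1-\sum_{x\sim y}\partial_y\tanh Kh_x .\nonumber
\end{eqnarray}
The main term comes from
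$\partial_yY=-L^{-15/8}[\kappa_y\phi(y/L)+O(1/L)]$. The change of $\nabla F$
contributes $O(L^{-15/8-7/8})$, and the last sum in Eq.~(\ref{ell})
contributes $O(L^{-29/8})$. The number $\kappa_y$ depends only on the eight
spins at lattice distance two from $y$. If all eight are $+1$, then
\begin{equation}
\kappa_y=1-2(\tanh4K-\tanh2K)=1-\frac{\sqrt2}{3}>\frac12 .
\end{equation}

The error $\hat\gamma-\gamma_t$ equals $-S/\sum_jg_jg_{j+m}$, where
\begin{equation}
S=\sum_{j=1}^n\Big[\frac12(g_j\ell_{j+m}+\ell_jg_{j+m})
+\gamma_tg_jg_{j+m}\Big]
\end{equation}
has mean zero. Therefore
\begin{equation}
V_{\rm NB}=\frac{\Delta}{C(t)^2}\lim_{n\to\infty}\frac{{\rm Var}\,S}{n}.
\label{delta}
\end{equation}
For $m<j\le n$, the configuration at time $u_j$ enters $S$ through
$\alpha_j\ell_j+\beta_jg_j$, with
\begin{eqnarray}
\alpha_j&=&\frac12(g_{j-m}+g_{j+m}),\nonumber\\
\beta_j&=&\frac12(\ell_{j-m}+\ell_{j+m})+2\gamma_t\alpha_j .
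\end{eqnarray}
Since $\gamma_t\le\gamma_0$, we have $\beta_j=O(L^{-7/8})$. The difference of
$S$ with respect to the spin $s_y(u_j)$ is thus
\begin{equation}
\partial_{y,j}S=-L^{-15/8}[\kappa_yA_y\alpha_j+O(L^{-7/8})],
\label{dS}
\end{equation}
with $\kappa_y$ and $A_y$ evaluated at time $u_j$.

Let $\Lambda$ be the set of sites whose coordinates are multiples of 3 in
$[0,L-3]$, and let $W_j=(u_j-\frac12,u_j+\frac12)$. Let ${\cal F}$ record the
whole trajectory except for the spins of $\Lambda$ during the windows $W_j$.
No rate $c_x$ involves two spins of $\Lambda$, so the path weight factorizes
over the unrecorded pieces. Given ${\cal F}$, the spins $s_y(u_j)$ with
$y\in\Lambda$ are therefore independent. Let $p_{y,j}$ be the conditional
probability of the value $+1$. Bessel's inequality yields
\begin{equation}
{\rm Var}\,S\ge4\sum_{y,j}\Big\langle p_{y,j}(1-p_{y,j})\,
\langle\partial_{y,j}S\,|\,{\cal F}\rangle^2\Big\rangle .
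\label{bessel}
\end{equation}

Let $G$ be the event that the four neighbors of $y$ do not flip during $W_j$,
and that the eight spins at distance two are $+1$ at time $u_j$. It is
determined by ${\cal F}$. The FKG inequality, reversibility and $c_x\le1$ give
${\rm Prob}\,(G)\ge p_1=2^{-8}e^{-4}$. On $G$, a path of $s_y$ in $W_j$ has a
conditional weight proportional to the product of its jump rates, times a
survival factor between $e^{-5}$ and $1$. Either value at $u_j$ is compatible
with the given end points and at most two jumps. Hence
$p_{y,j}(1-p_{y,j})\succeq1$ on $G$.

At any sampling time, $X$ differs from its conditional mean by a sum of at
most $L^2$ independent centered terms of size $O(L^{-15/8})$. This difference
is $O(L^{-7/8})$. The polynomial $A_y\alpha_j$ is consequently within
$O(L^{-7/8})$ of its own conditional mean. By Eq.~(\ref{dS}), the $(y,j)$ term
of Eq.~(\ref{bessel}) is then $\succeq L^{-15/4}$, provided that
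\begin{equation}
\langle 1_G\,A_y^2\,\alpha_j^2\rangle\succeq1 .
\label{need}
\end{equation}

To verify this for $y\in\Lambda\cap U$, condition on $G$ and on the
configuration at $u_j$. By reversibility and the Markov property, $g_{j-m}$
and $g_{j+m}$ are then independent and identically distributed. The
conditional mean of $\alpha_j^2$ is thus at least half that of $g_{j+m}^2$. By
the Lemma with $\epsilon=p_1/4$, there is a $\delta'\asymp1$ such that each of
the events $|A_y|\le\delta'$ and $|g_{j+m}|\le\delta'$ has probability at most
$p_1/4$. The left side of Eq.~(\ref{need}) is therefore at least
$p_1\delta'^4/4$. Summing over the $\asymp L^2$ sites of $\Lambda\cap U$ and
over $m<j\le n$ gives ${\rm Var}\,S\succeq(n-m)L^{-7/4}$. With
Eq.~(\ref{delta}), this proves Eq.~(\ref{t2}).

We turn to the estimator (\ref{new}). Equation~(\ref{bar}) is the average of
$\gamma_v$ over $t\le v\le t+\theta$ with weight $C(v)$, so
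$\gamma\le\bar\gamma\le\gamma_t$. If ${\cal L}g=-\gamma' g$, then
$Z_1=\gamma'J$ on every trajectory, and $V_*=V(1)=0$.

In general $V_*\le V(0)$. To bound $V(0)$, put
$H(u)=g(u)[Z_0(u)-\bar\gamma J(u)]$. This quantity has mean zero and depends
only on the trajectory in $[u,u+t+\theta]$. Since $\bar\gamma\theta\le1$,
H\"older's inequality gives $\langle H^2\rangle\le9\langle g^4\rangle$. For
$u>t+\theta$, the Markov property and the spectral gap give
\begin{equation}
|\langle H(0)H(u)\rangle|\le\langle H^2\rangle\,e^{-\gamma(u-t-\theta)} .
\end{equation}
Using $\theta\le\tau$, we find
$\int_{-\infty}^\infty\langle H(0)H(u)\rangle\,du
\le18\langle g^4\rangle(t+2\tau)$. We obtain $V(0)$ by dividing this integral
by the square of $\int_t^{t+\theta}C(v)\,dv$. Because
$C(t+v)\ge C(t)e^{-\gamma_tv}$, the latter integral is at least
$(1-e^{-1})C(t)/\gamma_t$. Hence
\begin{equation}
V_*\le46\,\langle g^4\rangle\,(t+2\tau)\,\gamma_t^2/C(t)^2 .
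\end{equation}
Since $\langle g^4\rangle\preceq1$, this gives Eq.~(\ref{t3}) and completes
the proof.

Table~\ref{tab} converts the Theorem into numbers of spin updates. The entry
for the NB estimator holds for every projection time, because $C(t)\le1$. The
upper bounds apply when $t\preceq\tau$, $\gamma_t\le2\gamma$ and
$C(t)\succeq1$. We have not proved that these three conditions can be met
together for all $L$, which is a question about the overlap of the trial state
with the slowest mode. The factor $C(t)^{-2}$ is common to both variances and
drops out of Eq.~(\ref{gain}).

These results are asymptotic and cast no doubt on the accuracy NB obtained for
small lattices. They show that no choice of parameters within a fixed
long-wavelength polynomial family can preserve that advantage as $L$ grows.
The estimator (\ref{new}) profits from a good trial state where one is
available, and otherwise falls back on the cost of the conventional method.
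Whether it yields a more precise $z$ remains to be tested by computation.

\begin{table}
\caption{Spin updates needed for a relative statistical error $\varepsilon$ in
$\tau$, with trial functions (\protect\ref{trial}), in units of
$\varepsilon^{-2}$. The last column inserts $\tau\sim L^{2.167}$.}
\begin{tabular}{lccc}
Estimator & Zero variance & Updates & Growth\\
\hline
NB, Eq.~(\ref{nb}) & yes & $\succeq L^{1/4}\tau^2$ & $L^{4.58}$\\
Conventional, $b=0$ & no & $\preceq L^2\tau$ & $L^{4.17}$\\
Present, optimal $b$ & yes & $\preceq L^2\tau$ & $L^{4.17}$\\
\end{tabular}
\label{tab}
\end{table}

\begin{references}
\bibitem{NB96} M. P. Nightingale and H. W. J. Bl\"ote, Phys. Rev. Lett.
{\bf 76}, 4548 (1996).
\bibitem{NB00} M. P. Nightingale and H. W. J. Bl\"ote, Phys. Rev. B {\bf 62},
1089 (2000).
\bibitem{Has} M. Hasenbusch, Phys. Rev. E {\bf 101}, 022126 (2020).
\bibitem{LS} E. Lubetzky and A. Sly, Commun. Math. Phys. {\bf 313}, 815
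(2012).
\bibitem{MSW} R. Masaoka, T. Soejima, and H. Watanabe, J. Stat. Phys.
{\bf 192}, 76 (2025).
\bibitem{HG} S. G. Henderson and P. W. Glynn, Math. Oper. Res. {\bf 27}, 253
(2002).
\bibitem{AC} R. Assaraf and M. Caffarel, Phys. Rev. Lett. {\bf 83}, 4682
(1999).
\bibitem{Halperin} B. I. Halperin, Phys. Rev. B {\bf 8}, 4437 (1973).
\bibitem{CN} F. Camia and C. M. Newman, Proc. Natl. Acad. Sci. USA {\bf 106},
5457 (2009).
\bibitem{DHN} H. Duminil-Copin, C. Hongler, and P. Nolin, Commun. Pure Appl.
Math. {\bf 64}, 1165 (2011).
\bibitem{Newman} C. M. Newman, Z. Wahrsch. Verw. Gebiete {\bf 33}, 75 (1975).
\bibitem{CTV} K. P. Costello, T. Tao, and V. Vu, Duke Math. J. {\bf 135}, 395
(2006); R. Meka, O. Nguyen, and V. Vu, Theory Comput. {\bf 12}, article 11
(2016).
\end{references}
\end{document}
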